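\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\tilde d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\tail}{\textup{tail}}
\newcommand{\diag}{\operatorname{diag}}

\title[Modularity of heavy-tailed sparse random graphs]{Modularity of Heavy-tailed Sparse
Random Graphs:\\ Finitely Many Communities Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much community structure modularity maximization finds in random
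graphs that have none. For Erd\H{o}s--R\'enyi graphs, rank-one inhomogeneous
graphs, the configuration model, and preferential attachment, we show that the
modularity of a sparse graph of large average degree $d$ is
$(\gamma+o(1))/\sqrt d$. The constant $\gamma$ depends only on the limiting
distribution of the normalized degrees, which need only be integrable. For
preferential attachment, this proves a sharp form of a conjecture of
Prokhorenkova, Pra{\l}at, and Raigorodskii.

Our main theorem concerns the number of communities. If the degree distribution
has a moment of order greater than one, then there is a fixed $k$, independent
of the size and density of the graph, such that partitions into $k$ parts already
attain $\gamma$. For Erd\H{o}s--R\'enyi graphs this was conjectured by McDiarmid
and Skerman, following a prediction of Reichardt and Bornholdt. The proofs
combine cut norm estimates that are insensitive to heavy tails with a cavity
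argument that holds for all vertex sets simultaneously.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many of the algorithms used to find communities in networks try to maximize a
score called modularity. Even a completely random graph has partitions with a
positive score. To interpret the output of such an algorithm, one therefore needs
to know how large a score noise alone produces, and how many communities it takes
to produce it.

\subsection{Modularity}
Let $G$ be a multigraph on $[n]$ with $m\ge1$ edges and adjacency matrix $A$, in
which loops count twice. Write $A(U,V)=\sum_{i\in U,j\in V}A_{ij}$. Newman and
Girvan \cite{NG} assign to a partition $(V_a)$ of $[n]$ the score
\[
\sum_a\left(\frac{A(V_a,V_a)}{2m}-\Bigl(\frac{A(V_a,[n])}{2m}\Bigr)^2\right).
\]
Let $q_k(G)$ be the largest score of a partition into at most $k$ parts. The
\emph{modularity} of $G$ is $q^*(G)=q_\infty(G)$. Dinh and Thai \cite{DT} observed
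that $q_k\ge(1-1/k)q^*$ for every graph. This bound loses a constant factor for
each fixed $k$, and a disjoint union of many equal cliques shows that the loss can
be real.

\subsection{Homogeneous and heavy-tailed random graphs}\label{sec:models}
A \emph{profile} is a function $g\colon[0,1]\to[0,\infty)$ with $\int g=1$. A
\emph{weight sequence} for $g$ is a sequence of vectors $w=w^{(n)}\in[0,\infty)^n$
with $\sum_iw_i=n$ whose empirical distributions converge weakly to the
distribution of $g$. We consider four models. Each has a profile $g$ and a degree
parameter $d$, which may depend on $n$.

\begin{itemize}
\item[(ER)] The Erd\H{o}s--R\'enyi graph $G(n,p)$, with $g\equiv1$ and $d=np$.
\item[(CL)] The Chung--Lu graph \cite{CL}, in which the edges $ij$ are present
independently with probabilities $\min\{1,dw_iw_j/n\}$. This is the fixed-design
version of the $W$-random graph with $W(x,y)=g(x)g(y)$. We assume that $d=o(n)$ and
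\[
\tail_n:=\frac1{n^2}\sum_{i,j}\Bigl(w_iw_j-\frac nd\Bigr)_+=o(d^{-1/2}).
\]
Both conditions are automatic if $d$ is bounded.
\item[(CM)] The configuration multigraph with degrees $dw_i$, where $d$ is bounded
and the degrees are integers with even sum. We include here the uniformly random
simple $d$-regular graph for fixed $d$, with $g\equiv1$.
\item[(PA)] The preferential attachment graph $G_n^h$ of Bollob\'as and Riordan
\cite{BR}, in which each new vertex sends out $h$ edges. Here $h$ is fixed,
$d=2h$, and $g(x)=1/(2\sqrt x)$.
\end{itemize}
We set $\td=np(1-p)$ in (ER) and $\td=d$ in the other models. The natural scale
for the modularity is
\[
r=\sqrt{\td}\big/d.
\]
An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$.

\subsection{Predictions and previous literature}
Guimer\`a, Sales-Pardo, and Amaral \cite{GSA} pointed out that maximizing
modularity on a random graph is a spin glass problem. Using non-rigorous
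calculations for the Potts glass, Reichardt and Bornholdt \cite{RB} predicted that
$q^*(G(n,p))\approx0.97\,r$, and that the optimum is reached with five communities.

McDiarmid and Skerman \cite{MS20} proved that $q^*(G(n,p))$ has order
$(np)^{-1/2}$ when $np\ge1$ and $p$ is bounded away from $1$. They also conjectured
the qualitative part of the second prediction: \emph{there is a single integer $k$
such that, for every $\eps>0$, whp $q_k\ge(1-\eps)q^*$ once $np$ is large enough.}
Rybarczyk and Sulkowska \cite{RS2} brought the constant in the upper bound on
$q^*$ below $3$. For random regular graphs of large degree, the modularity is known
to lie between $0.763/\sqrt d$ and $2/\sqrt d$ \cite{MS18}, the lower bound coming
from the work of Dembo, Montanari, and Sen on bisections \cite{DMS}.

Less is known when the degrees are heavy-tailed. Lower bounds of order $d^{-1/2}$
hold quite generally \cite{AKS}. Prokhorenkova, Pra{\l}at, and Raigorodskii
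\cite{PPR} conjectured that $q^*(G_n^h)$ has order $h^{-1/2}$. The best upper bound
we know of is $O(\sqrt{\log h/h})$, due to Rybarczyk and Sulkowska \cite{RS1}.

\subsection{Goals}
We aim to (a) show that $q^*/r$ has a limit, (b) show that boundedly many parts
attain it, and (c) do both without bounding the degrees. We achieve (a) for every
profile and (b) under a moment assumption that includes all integrable power laws.
We do not obtain an explicit bound on the number of parts, so the numerical
predictions $5$ and $0.97$ remain open.

\subsection{Summary of results}
The constants in our first theorem are ground state energies of a Gaussian model,
defined in Section~\ref{sec:gauss}.

\begin{thm}\label{thm:limit}
To each profile $g$ one can associate constants $\gamma_k(g)$, increasing to a
finite limit $\gamma_\infty(g)=\gamma(g)$, with the following property. For every
$\eps>0$ there is a $d_0$, depending only on $\eps$, such that in each of the four
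models, if $\td\ge d_0$, then whp
\[
\Bigl|\frac{q_k(G)}r-\gamma_k(g)\Bigr|\le\eps\qquad\text{for all $1\le k\le\infty$.}
\]
\end{thm}

Our main result says that the sequence $\gamma_k(g)$ is eventually constant.

\begin{thm}\label{thm:finite}
If $g\in L^{1+\beta}$ for some $\beta>0$, then $\gamma_k(g)=\gamma(g)$ for some
finite $k$.
\end{thm}

The size of $\gamma(g)$ is governed by the mean of the square root of the degree.

\begin{thm}\label{thm:bounds}
For every profile,
\[
0.53\int\sqrt g\;\le\;\gamma(g)\;\le\;1.28\int\sqrt g .
\]
Moreover, $\gamma(1)\le1.13$.
\end{thm}

Together these theorems settle the two conjectures above.

\begin{cor}\label{cor:main}
There are absolute constants $k\in\mathbb N$, $\gamma(1)\in[0.763,1.13]$, and
$\gamma_{\mathrm{PA}}\in[0.35,0.86]$ such that the following hold whp for every
$\eps>0$.

(i) If $np(1-p)$ is large enough in terms of $\eps$, then $G=G(n,p)$ satisfies
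\[
q_k(G)\ge(1-\eps)q^*(G)\qquad\text{and}\qquad
\Bigl|\sqrt{\tfrac{np}{1-p}}\;q^*(G)-\gamma(1)\Bigr|\le\eps .
\]
The same holds for random $d$-regular graphs of large fixed degree, with $\sqrt d$
as the normalizing factor.

(ii) If $h$ is large enough in terms of $\eps$, then
$q_k(G_n^h)\ge(1-\eps)q^*(G_n^h)$ and
$|\sqrt h\,q^*(G_n^h)-\gamma_{\mathrm{PA}}|\le\eps$.
\end{cor}

Here the bound $\gamma(1)\ge0.763$ is inherited from \cite{DMS,MS18}, and
$\gamma_{\mathrm{PA}}=\gamma(g)/\sqrt2$ for $g(x)=1/(2\sqrt x)$.

\subsection{Comparison with related results}
Our treatment of heavy tails comes from the work of Borgs, Chayes, Cohn, and
Ganguly \cite{BCCG} on graphon estimation (see also \cite{BCCZ}). Their idea is to
measure the noise in a sparse graph in the cut norm. In that norm its size depends
only on the expected number of edges, however large individual degrees may be, and
the bound applies to partitions chosen after seeing the graph. They use this to show
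that a fitted block model is nearly as good as the best one. We use it in two further
ways. Applied to the \emph{difference} of two coupled graphs, it shows that the four
models agree to a precision finer than the noise itself. Applied to
\emph{submatrices}, it bounds what an optimal partition can earn from its small parts.

The passage from independent edges to a Gaussian model follows \cite{DMS,Sen,JKS},
which treat cuts and Potts models with a fixed number of labels. We carry it out
with Lindeberg's method \cite{Cha}. The existence of the Gaussian limit is the
argument of Guerra and Toninelli \cite{GT}, and comparing a regular graph with an
independent one by rewiring also appears in \cite{DMS}. These methods say nothing
about whether additional labels help, which is the content of
Theorem~\ref{thm:finite}. Its proof is in the spirit of the stability arguments of
spin glass physics \cite{PP}, according to which few sites of a ground state can
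have a weak local field.

\subsection{Organization}
Section~\ref{sec:prelim} relates modularity to the cut norm and introduces the
Gaussian model. Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite},
Theorem~\ref{thm:limit} in Sections~\ref{sec:indep} and~\ref{sec:dep}, and
Theorem~\ref{thm:bounds} in Section~\ref{sec:bounds}. The appendices contain the
concentration bounds and the existence of the Gaussian limit.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For an $n\times n$ matrix $A$, let
\[
\|A\|=\max_{x,y\in[-1,1]^n}x^TAy\qquad\text{and}\qquad|A|_1=\sum_{i,j}|A_{ij}|.
\]
Then $\|A\|\le|A|_1$, and $\|A\|$ is within a factor of $4$ of the unnormalized cut
norm. Vector norms are also unnormalized. We write $o_p(1)$ for a quantity tending
to zero in probability as $n\to\infty$. The letters $c,C$ denote positive constants,
which are absolute except in Section~\ref{sec:finite}.

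Given weights $w$, let $\mu_i=w_i/n$. We call $\mu(R)=\sum_{i\in R}\mu_i$ the
\emph{volume} of $R$. The empirical distributions of a weight sequence have the same
mean as their limit. Hence they are uniformly integrable and converge in the
Wasserstein distance $W_1$. In particular, $\|\mu\|_2^2\le\max_i\mu_i\to0$.

We use the following standard Gaussian facts \cite{V}. Let $X$ be a centered
Gaussian process with variances at most $v$. Then $\sup X$ deviates from its mean by
more than $t$ with probability at most $2e^{-t^2/(2v)}$. If the index set has $N$
elements, then $\E\max X\le\sqrt{2v\log N}$. If $X'$ is another such process with
$\E(X_s-X_t)^2\le\E(X'_s-X'_t)^2$ for all $s,t$, then $\E\sup X\le\E\sup X'$ (the
Sudakov--Fernique inequality).

\subsection{Modularity and the cut norm}
For a partition $(V_a)$ of $[n]$, let $x_a=\one_{V_a}-\mu(V_a)\one$. For a symmetric
matrix $A$ and $1\le k\le\infty$, define
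\[
M_k(A)=\max\sum_ax_a^TAx_a,
\]
where the maximum is over partitions into at most $k$ parts.

\begin{lem}\label{lem:M}
Let $A$ and $A'$ be symmetric.

(i) $|M_k(A)-M_k(A')|\le4\|A-A'\|$.

(ii) $M_k(A+\mu b^T+b\mu^T)=M_k(A)$ for every $b\in\R^n$.

(iii) $(1-1/k)M_\infty(A)\le M_k(A)\le M_\infty(A)$.

(iv) If $A$ is the adjacency matrix of a multigraph $G$ with $m$ edges, and
$\nu=A\one/(2m)$, then
\[
0\le\frac{M_k(A)}{2m}-q_k(G)\le\|\nu-\mu\|_1^2 .
\]
\end{lem}

\begin{proof}
Let $\xi_a$ be independent uniform signs and $y=\sum_a\xi_ax_a$. Then
$\sum_ax_a^TAx_a=\E[y^TAy]$ and $\|y\|_\infty\le2$, which gives (i). Part (ii) holds
because $\mu^Tx_a=0$. For (iii), which is the argument of \cite{DT}, merge the parts
into $k$ groups uniformly at random. Since $\sum_ax_a=0$, the expected value is
$1-1/k$ times the original one. For (iv), expand
\[
\frac{x_a^TAx_a}{2m}=\frac{A(V_a,V_a)}{2m}-\nu(V_a)^2+\bigl(\nu(V_a)-\mu(V_a)\bigr)^2
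\]
and sum over $a$.
\end{proof}

\subsection{The Gaussian model}\label{sec:gauss}
Let $J$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are
independent centered Gaussians, with variance $2$ on the diagonal and $1$ off it. Its
distribution is invariant under orthogonal changes of basis. Let
\[
S=\diag(\sqrt{w_i})\qquad\text{and}\qquad Z=n^{-1/2}SJS .
\]
For a labeling $\sigma\colon[n]\to[k]$ with classes $V_a$, put
$H(\sigma)=\sum_ax_a^TZx_a$ and $\pp(\sigma)=(\mu(V_a))_a$. A direct calculation gives
\begin{equation}\label{eq:cov}
\E[H(\sigma)H(\sigma')]=2n\|O(\sigma,\sigma')\|_F^2,\qquad\text{where }
O(\sigma,\sigma')_{ab}=\sum_i\mu_ix_a(i)x'_b(i).
\end{equation}
The matrix $O(\sigma,\sigma)=\diag(\pp)-\pp\pp^T$ depends only on $\pp=\pp(\sigma)$
and has Frobenius norm at most $1$. The following lemma defines our constants. It is
proved in Appendix~\ref{app:limit}.

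\begin{lem}\label{lem:gauss}
For each profile $g$ and $1\le k\le\infty$, there is a finite constant $\gamma_k(g)$
such that $M_k(Z)/n\to\gamma_k(g)$ in $L^2$ for every weight sequence for $g$. With
$\gamma=\gamma_\infty$, we have $(1-1/k)\gamma\le\gamma_k\le\gamma\le4$.
\end{lem}

\section{Finitely many parts suffice}\label{sec:finite}

This section proves Theorem~\ref{thm:finite}, working entirely in the Gaussian model.

The idea is easiest to see when $g\equiv1$. Suppose an optimal partition has $K$
large parts, together with small parts of total volume $T$. By a cut norm bound, the
small parts earn at most about $T^{3/2}n$. Their vertices could instead join the large
parts, each choosing the one it likes best. A vertex gains less than $t$ this way only
if $K-1$ Gaussian differences are all of order $t$, which has probability about
$t^{K-1}$. So even the worst set of volume $T$ should gain about $T^{1+1/(K-1)}n$.
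For large $K$ and small $T$ this beats $T^{3/2}n$.

There are two obstacles. First, the large parts depend on the entries that determine
the preferences. We deal with this by deleting the vertices in question and
optimizing again (Lemma~\ref{lem:cavity}). Second, the gain is diluted when there are
many parts of intermediate size. We deal with this by first showing that the volumes
of the parts decay quickly (Lemma~\ref{lem:decay}).

\subsection{Cut norms of submatrices}
By Lemma~\ref{lem:gauss} we may choose the weights, and we take
$w_i=n\int_{(i-1)/n}^{i/n}g$. In this section, $c$ and $C$ may depend on $g$ and
$\beta$ but on nothing else. Terms written $o(n)$ are deterministic and uniform over
all sets involved.

Let $\Pi$ be the orthogonal projection onto the complement of $(\sqrt{w_i})_i$, and let
\[
B=n^{-1/2}S\Pi J\Pi S=(I-\mu\one^T)Z(I-\one\mu^T).
\]
Then $B\one=0$, and the value $\sum_ax_a^TZx_a$ of a partition equals
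$\sum_aB(V_a,V_a)$. For $R\subseteq[n]$, let $N(R)$ be the norm $\|\cdot\|$ of the
restriction of $B$ to $R\times R$. Averaging over random signs shows that
\begin{equation}\label{eq:signs}
\Bigl|\sum_aB(U_a,U_a)\Bigr|\le N(R)\qquad\text{for disjoint sets $U_a\subseteq R$.}
\end{equation}

Besides the volume, we need a second measure of size and a logarithmic factor:
\[
s(R)=\frac1n\sum_{i\in R}\sqrt{w_i}\le1,\qquad\Lambda(s)=\sqrt{\log(e/s)}.
\]
The function $s\Lambda(s)$ is continuous, increasing, and concave on $[0,1]$. By
Jensen's inequality, $n^{-1}\sum_iw_i^{1+\beta}\le C$. H\"older's inequality then gives
\begin{equation}\label{eq:holder}
s(R)\ge c\,\mu(R)^{1/\theta},\qquad\text{where }\theta=\frac{2\beta}{1+2\beta}.
\end{equation}
This is our only use of the moment assumption. The next lemma is proved in
Appendix~\ref{app:conc}.

\begin{lem}\label{lem:local}
The following statements hold whp.

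(i) For all $R\subseteq[n]$,
\[
N(R)\le Cn\sqrt{\mu(R)}\,s(R)\Lambda(s(R))+o(n).
\]

(ii) We have $\sum_v|B_{vv}|=o(n)$. For all disjoint $X,L\subseteq[n]$ with $\mu(L)>0$,
\[
\sum_{u\in X}\Bigl(\sum_{v\in L}B_{uv}^2\Bigr)^{1/2}
\ge\frac n2\,s(X)\sqrt{\mu(L)}-\frac{o(n)}{\sqrt{\mu(L)}}.
\]
\end{lem}

If $\mu(R)\ge\tau$ for a fixed $\tau>0$, then $s(R)$ is bounded below by
\eqref{eq:holder}. The term $o(n)$ in (i) can then be absorbed into the main term for
large $n$, with a constant that does not depend on $\tau$.

\subsection{Decay of the volumes}
We first show that every set can be partitioned so as to achieve the bound in
Lemma~\ref{lem:local}(i), up to logarithms.

\begin{lem}\label{lem:fresh}
Fix $\tau>0$. Whp, every $R$ with $\mu(R)\ge\tau$ has a partition $(U_a)$ such that
\[
\sum_aB(U_a,U_a)\ge cn\sqrt{\mu(R)}\,s(R)\Lambda(s(R))^{-3}.
\]
\end{lem}

\begin{proof}
Fix $B$ satisfying Lemma~\ref{lem:local}. Write $s=s(R)$ and $\Lambda=\Lambda(s)$, and
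let $\alpha=c_0\Lambda^{-2}$, with $c_0\le1/2$ to be chosen. Note that $\alpha$ is
bounded below in terms of $\tau$.

Put each vertex of $R$ into $L$ independently with probability $\alpha$, and give the
vertices of $L$ independent uniform signs $\xi_v$. Give each $u\in R\setminus L$ the
sign $\xi_u$ of $\sum_{v\in L}B_{uv}\xi_v$. Then put each $u\in R\setminus L$ into $L'$
independently with probability $\alpha$. Split $U=L\cup L'$ into two parts according
to sign, and make the other vertices of $R$ singletons. Up to diagonal terms, which are
$o(n)$, twice the value of this partition is
\[
B(U,U)+\sum_{u,v\in L}B_{uv}\xi_u\xi_v+\sum_{u,v\in L'}B_{uv}\xi_u\xi_v
+2\sum_{u\in L'}\Bigl|\sum_{v\in L}B_{uv}\xi_v\Bigr|.
\]

We take expectations, again ignoring diagonal terms. Vertices of $R$ lie in $U$
independently with a common probability at most $2\alpha$, so the first term
contributes at least $-4\alpha^2N(R)$. The second contributes $0$. Given $L$ and all
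the signs, $L'$ is a random subset of $R\setminus L$, so the third contributes at
least $-\alpha^2N(R)$.

By Chebyshev's inequality and $\|\mu\|_2\to0$, with probability $1-o(1)$ we have
$\mu(L)\ge\alpha\mu(R)/2$ and $s(R\setminus L)\ge s/4$. Khintchine's inequality and
Lemma~\ref{lem:local}(ii) show that the last term contributes at least
$c\alpha^{3/2}ns\sqrt{\mu(R)}-o(n)$. Thus the expected value of the partition is at least
\[
\bigl(c\alpha^{3/2}-C\alpha^2\Lambda\bigr)\,ns\sqrt{\mu(R)}-o(n).
\]
Taking $c_0$ small enough proves the lemma.
\end{proof}

From now on, $V_1,V_2,\dots$ is an optimal partition of $[n]$, with value
$M^*=M_\infty(Z)$. We list its parts in order of decreasing volume and pad the list
with empty sets. Let
\[
R_j=\bigcup_{a>j}V_a\qquad\text{and}\qquad T_j=\mu(R_j).
\]

\begin{lem}\label{lem:decay}
There is a constant $c_1>0$, depending only on $g$ and $\beta$, such that for each
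fixed $\tau>0$ the following holds whp. Whenever $T_j\ge\tau$,
\[
\mu(V_{j+1})\ge c_1T_j^{5/4}\qquad\text{and}\qquad j\le\frac4{c_1}T_j^{-1/4}.
\]
\end{lem}

\begin{proof}
Write $T=T_j$, $s=s(R_j)$, and $\zeta=c_1T^{5/4}$, where $c_1\le1$. Suppose that
$\mu(V_{j+1})<\zeta$. We can then collect the parts of $R_j$ into $m\le2T/\zeta$
groups, each of volume at most $2\zeta$. The number $m$ is bounded in terms of $\tau$
and $c_1$. Apply \eqref{eq:signs} and Lemma~\ref{lem:local}(i) to each group, and use
the concavity of $s\Lambda(s)$. This gives
\[
\sum_{a>j}B(V_a,V_a)\le Cn\sqrt\zeta\,s\Lambda(s/m)+o(n).
\]
By optimality, the left side is at least the value that Lemma~\ref{lem:fresh} provides
for $R_j$. Dividing by $ns\sqrt T$ and using \eqref{eq:holder}, we find for large $n$ that
\[
1\le Cc_1^{1/2}T^{1/8}\log^2\frac e{c_1T}.
\]
If $c_1$ is small enough, this fails for every $T\in(0,1]$. The first claim follows.

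If $T_j\ge\tau$, the first claim applies to every $i<j$ and gives
$T_{i+1}\le T_i(1-c_1T_i^{1/4})$. Hence $T_{i+1}^{-1/4}\ge T_i^{-1/4}+c_1/4$, and
summing over $i$ proves the second claim.
\end{proof}

\subsection{Removing and reinserting vertices}
The small parts can be dissolved at a cost controlled by their cut norm.

\begin{lem}\label{lem:dissolve}
For every $j\ge1$ and $F\subseteq R_j$, there is a partition $(U_1,\dots,U_j)$ of
$[n]\setminus F$ such that $U_a\supseteq V_a$ for all $a\le j$ and
\[
\sum_{a\le j}B(U_a,U_a)\ge M^*-4N(R_j).
\]
\end{lem}

\begin{proof}
By \eqref{eq:signs}, the first $j$ parts have total value at least $M^*-N(R_j)$.
Distribute the vertices of $R'=R_j\setminus F$ among them uniformly at random. Since
$B\one=0$, the terms between $R'$ and the original parts have expected sum
\[
\frac2jB(R',[n]\setminus R_j)=-\frac2jB(R',R_j)\ge-2N(R_j).
\]
The terms within $R'$ always sum to at least $-N(R_j)$.
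\end{proof}

Now fix integers $j\ge K\ge7$ and a number $\eta>0$. Call a partition
$(U_1,\dots,U_j)$ of $[n]\setminus F$ \emph{admissible} if $\mu(U_a)\ge\eta$ for all
$a\le K$. If there is such a partition, let $(U_1^F,\dots,U_j^F)$ be one that maximizes
$\sum_aB(U_a,U_a)$, with ties broken by a fixed rule. It depends only on the entries of
$B$ with both indices outside $F$. For $v\in F$, set
\[
\Delta_F(v)=\max_{a\le j}B(v,U_a^F)-\min_{a\le j}B(v,U_a^F).
\]

\begin{lem}\label{lem:cavity}
Fix $\delta_0>0$. The following holds whp for every set $F$ of vertices of positive
weight such that $\delta=|F|/n\ge\delta_0$ and $[n]\setminus F$ has an admissible
partition:
\[
\sum_{v\in F}\frac{\Delta_F(v)}{\sqrt{w_v}}\ge\frac{\sqrt\eta}{78}\,\delta^{6/(K-1)}|F| .
\]
\end{lem}

\begin{proof}
Fix $F$, let $m=|F|\ge2$, and choose $\ell=\lfloor m/2\rfloor\ge m/3$ disjoint pairs
in $F$. To the $i$th pair $\{v,v'\}$ associate the unit vector
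\[
u_i=\frac{\sqrt{w_{v'}}\,e_v-\sqrt{w_v}\,e_{v'}}{\sqrt{w_v+w_{v'}}}.
\]
These vectors are orthonormal and satisfy $\Pi u_i=u_i$. Let $E$ be their span. For
$x\notin F$ we have $\Pi e_x\in E^\perp$. Consequently, the sets $U_a^F$ are determined
by the compression of $J$ to $E^\perp$. By orthogonal invariance, the block of $J$
between $E$ and $E^\perp$ is independent of this compression, and it has independent
standard Gaussian entries in orthonormal bases.

Condition on the compression. For $a<K$, let
\[
f_a=\one_{U_a^F}-\one_{U_K^F}\qquad\text{and}\qquad y_a=n^{-1/2}\Pi Sf_a\in E^\perp .
\]
The vectors $X_i=(u_i^TJy_a)_{a<K}$ are then i.i.d.\ centered Gaussians, whose
covariance is the Gram matrix of the $y_a$. This is the covariance matrix of the
functions $f_a$ under the probability measure $\mu$.

We claim that this matrix is at least $\eta I$. Given $z\in\R^{K-1}$, put
$z_K=-\sum_{a<K}z_a$. The function $\sum_{a<K}z_af_a$ equals $z_a$ on $U_a^F$ for each
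$a\le K$. Its variance is therefore at least
\[
\eta\min_{t}\sum_{a\le K}(z_a-t)^2=\eta\sum_{a\le K}z_a^2\ge\eta\|z\|_2^2,
\]
as claimed. Bounding the Gaussian density by its maximum, we obtain
\[
\Pr(\|X_i\|_\infty\le t)\le(t/\sqrt\eta)^{K-1}.
\]

Take $t=\sqrt\eta\,(\delta/13)^{6/(K-1)}$. The probability that $\|X_i\|_\infty\le t$
for at least half of the indices $i$ is at most
\[
2^\ell(\delta/13)^{3\ell}\le(\delta/10)^{3\ell}\le(\delta/10)^m.
\]
There are at most $(e/\delta)^m$ sets of size $m$, and
$\sum_{m\ge\delta_0n}(e/10)^m\to0$. So whp $\sum_i\|X_i\|_\infty\ge tm/6$ for all the
sets $F$ under consideration.

Finally, $e_v^T\Pi Jy_a=(B(v,U_a^F)-B(v,U_K^F))/\sqrt{w_v}$. Hence, for the $i$th pair,
\[
\|X_i\|_\infty\le\frac{\Delta_F(v)}{\sqrt{w_v}}+\frac{\Delta_F(v')}{\sqrt{w_{v'}}}.
\]
Summing over $i$ and using $6/(K-1)\le1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
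Lemma~\ref{lem:dissolve} with $F=\emptyset$ and Lemma~\ref{lem:local}(i) show that for
each fixed $j$,
\begin{equation}\label{eq:gap}
\gamma-\gamma_j\le C\sqrt{T_j}+o_p(1).
\end{equation}
It therefore suffices to find $j$ such that $T_j\to0$ in probability.

Let $K=1+\lceil192/\theta\rceil$. If $\gamma_K=\gamma$, we are done. Otherwise
\eqref{eq:gap} bounds $T_K$ below by a positive constant whp. By
Lemma~\ref{lem:decay}, there is then a constant $\eta>0$ such that whp
$\mu(V_a)\ge\eta$ for all $a\le K$.

Fix $j\ge K$ and $\tau>0$, and work on the event that this bound and the preceding
lemmas hold. Suppose that $T=T_j\ge\tau$. Write $R=R_j$, $s=s(R)$, and
$\Lambda=\Lambda(s)$.

\emph{Choosing the vertices to move.} For $u>0$, let
$\delta(u)=|\{v\in R:\sqrt{w_v}\ge u\}|/n$, and let $\kappa=\max_uu\delta(u)\le1$.
Since $\delta(u)\le\min\{1,\kappa/u,u^{-2}\}$,
\[
s=\int_0^\infty\delta(u)\,du\le2\kappa\log(e/\kappa).
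\]
This implies first that $\kappa\ge s^2/6$, and then that $\kappa\ge s/(6\Lambda^2)$.
Choose $u$ attaining the maximum, and let $F=\{v\in R:\sqrt{w_v}\ge u\}$ and
$\delta=\delta(u)$. From $u^2\delta\le1$ and \eqref{eq:holder} we get
\[
\delta\ge\kappa^2\ge cT^{4/\theta}.
\]
Thus $\delta$ is at least $\delta_0=c\tau^{4/\theta}$, and $\delta^{6/(K-1)}\ge cT^{1/8}$
by our choice of $K$. The partition in Lemma~\ref{lem:dissolve} is admissible, so
Lemma~\ref{lem:cavity} applies and gives
\begin{equation}\label{eq:gain}
\sum_{v\in F}\Delta_F(v)\ge c\sqrt\eta\,T^{1/8}u\delta n
\ge c\sqrt\eta\,T^{1/8}\Lambda^{-2}sn .
\end{equation}

\emph{Moving them.} By Lemma~\ref{lem:dissolve}, the partition $(U_a^F)$ has value at
least $M^*-4N(R)$. Add each $v\in F$ to a part that maximizes $B(v,U_a^F)$. The maximum
of $j$ numbers exceeds their mean by at least $1/j$ times their range, and
$\sum_aB(v,U_a^F)=-B(v,F)$. Hence
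\[
\max_aB(v,U_a^F)\ge\frac{\Delta_F(v)-B(v,F)}j .
\]
The terms within $F$ sum to at least $-N(R)$, and $|B(F,F)|\le N(R)$. The resulting
partition of $[n]$ thus has value at least
\[
M^*-7N(R)+\frac2j\sum_{v\in F}\Delta_F(v).
\]
This cannot exceed $M^*$. Using Lemma~\ref{lem:local}(i) and then
Lemma~\ref{lem:decay}, we conclude that
\[
\sum_{v\in F}\Delta_F(v)\le Cjn\sqrt T\,s\Lambda\le CT^{1/4}\Lambda sn .
\]

Comparing this with \eqref{eq:gain} and using \eqref{eq:holder} once more yields
\[
\sqrt\eta\le CT^{1/8}\log^{3/2}(e/T).
\]
So $T\ge\tau_*$ for some $\tau_*>0$ that depends on $g$, $\beta$, and $\eta$, but not
on $j$ or $\tau$. On the other hand, $T\le(4/(c_1j))^4$ by Lemma~\ref{lem:decay}. If we
fix $j$ so large that $(4/(c_1j))^4<\tau_*$, we have a contradiction. For this $j$, we
have shown that $T_j<\tau$ whp for every $\tau>0$, as required.
\end{proof}

\section{Graphs with independent edges}\label{sec:indep}

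Here we prove Theorem~\ref{thm:limit} for (ER) and (CL). We first isolate what has to
be checked in each model. Assume that $\td\ge1$. Call a random multigraph with
adjacency matrix $A$ \emph{typical} if
\begin{equation}\label{eq:typ1}
\|A\one-nd\mu\|_1\le Cn\sqrt{\td}\quad\text{whp}
\end{equation}
and, for each fixed $k$,
\begin{equation}\label{eq:typ2}
\Bigl|\frac{M_k(A)}{n\sqrt{\td}}-\gamma_k(g)\Bigr|\le C_k\td^{-1/6}+o_p(1).
\end{equation}
Here $C$ must be absolute, and $C_k$ may depend only on $k$.

\begin{lem}\label{lem:typical}
Typical multigraphs satisfy the conclusion of Theorem~\ref{thm:limit}.
\end{lem}

\begin{proof}
We have $r\le\td^{-1/2}$. For large $\td$, \eqref{eq:typ1} gives $2m=nd(1+O(r))$ and
$\|\nu-\mu\|_1=O(r)$. By Lemma~\ref{lem:M}(iv) and \eqref{eq:typ2},
\[
|q_k/r-\gamma_k|\le C_k'\td^{-1/6}+o_p(1)
\]
for each fixed $k$. Use this for $k\le k_1$, where $k_1$ is large in terms of $\eps$.
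For $k_1<k\le\infty$, both $q_k$ and $\gamma_k$ are within a factor of $1-1/k_1$ of
their values at $k_1$, and $\gamma_k\le4$.
\end{proof}

The comparison with the Gaussian model requires only the total variance to be under
control.

\begin{prop}\label{prop:indep}
Let $E$ be symmetric with zero diagonal. Suppose its entries above the diagonal are
independent, centered, and bounded by $1$, with variances $v_{ij}$ satisfying
\[
\sum_{i\ne j}\bigl|v_{ij}-\td w_iw_j/n\bigr|=o(n\td).
\]
Then whp $\|E\|\le Cn\sqrt{\td}$, and \eqref{eq:typ2} holds with $E$ in place of $A$.
\end{prop}

\begin{proof}
We have $\sum v_{ij}\le2n\td$ for large $n$, so the first claim follows from
Lemma~\ref{lem:cut}.

For each labeling $\sigma$, write $\sum_ax_a^TEx_a=\sum_{i<j}c_{ij}(\sigma)E_{ij}$,
where $|c_{ij}(\sigma)|\le4$. For $b>0$, the function
\[
\Psi(E)=\frac1b\log\sum_{\sigma\colon[n]\to[k]}
\exp\Bigl(b\sum_{i<j}c_{ij}(\sigma)E_{ij}\Bigr)
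\]
is within $b^{-1}n\log k$ of $M_k(E)$, and its third derivative in each variable is
at most $Cb^2$ in absolute value. Replace the entries one at a time by centered
Gaussians with the same variances. The third absolute moments of both are at most
$2v_{ij}$, so by Taylor's theorem $\E\Psi$ changes by at most $Cb^2n\td$. Taking
$b=\td^{-1/3}$, we see that $\E M_k$ changes by at most $C_kn\td^{1/3}$.

The new matrix can be coupled with $\sqrt{\td}\,Z$ so that their difference has
independent Gaussian entries on and above the diagonal, with total variance at most
\[
\sum_{i\ne j}\bigl|v_{ij}-\td w_iw_j/n\bigr|+2n\td\|\mu\|_2^2=o(n\td).
\]
A maximum over $k^n$ labelings therefore changes by $o(n\sqrt{\td})$ in expectation.
Finally, the Efron--Stein inequality gives $\operatorname{Var}M_k(E)\le Cn\td$. Now
apply Lemma~\ref{lem:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit} for \textup{(ER)} and \textup{(CL)}]
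Let $E=A-\E A$. By Lemma~\ref{lem:M}(i) and (ii), $A$ is typical provided that $E$
satisfies the hypothesis of Proposition~\ref{prop:indep} and
\[
|\E A-nd\mu\mu^T|_1\le n+o(n\sqrt{\td}).
\]
In (ER), we have $v_{ij}=\td/n$ and $\E A-nd\mu\mu^T=-pI$, so both conditions hold.

In (CL), let $\lambda_{ij}=dw_iw_j/n$. Then
$|\E A-nd\mu\mu^T|_1\le n+nd\,\tail_n$, which suffices by assumption. Furthermore,
$|v_{ij}-\lambda_{ij}|\le\min\{\lambda_{ij},\lambda_{ij}^2\}$. Uniform integrability
and $d=o(n)$ give
\begin{equation}\label{eq:ui}
\sum_{i,j}\min\{\lambda_{ij},\lambda_{ij}^2\}=o(nd).
\end{equation}
This completes the proof. Since $(\lambda-1)_+\le\min\{\lambda,\lambda^2\}$,
\eqref{eq:ui} also shows that the tail assumption is automatic for bounded $d$.
\end{proof}

\section{Prescribed degrees and preferential attachment}\label{sec:dep}

This section finishes the proof of Theorem~\ref{thm:limit}. Throughout, $d$ is bounded.

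Consider the \emph{Poisson model}, in which the edge multiplicities are independent
Poisson variables with means $\lambda_{ij}$ for $i<j$ and $\lambda_{ii}/2$ for loops.
By \eqref{eq:ui} and $\|\mu\|_2\to0$, it can be coupled with (CL) so that the two differ
in $o_p(n)$ edges. Such a change preserves typicality, so the Poisson model is typical.

We will couple each remaining model with the Poisson model. The two graphs will differ
in up to order $n\sqrt d$ edges, which is the very scale we want to resolve. However,
the mean of the difference is essentially of the form $\mu b^T+b\mu^T$, which $M_k$
does not see. The fluctuations of the difference have cut norm only $O(nd^{1/4})$.

\begin{proof}[Proof of Theorem~\ref{thm:limit} for \textup{(CM)}]
Let $A$ be the adjacency matrix, and let $\mathbf d=nd\mu$ be the degree vector.
Condition \eqref{eq:typ1} is trivial.

Let $A'$ come from $nd/2$ independent edges whose endpoints are drawn independently
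from $\mu$. This multigraph can be coupled to differ from the Poisson model in
$O_p(\sqrt n)$ edges, so it is typical. Given its degree vector $\mathbf d+b$, it is a
configuration multigraph. By \eqref{eq:typ1} for $A'$, whp $\|b\|_1\le Cn\sqrt d$.

Condition on such a $b$. Take $nd$ half-edges and assign them to the vertices in two
ways, realizing $\mathbf d$ and $\mathbf d+b$, so that the assignments differ on exactly
$\|b\|_1/2$ half-edges. A single uniformly random perfect matching then generates both
$A$ and $A'$. By Lemma~\ref{lem:matching}, the matrix $D=A'-A$ satisfies
$\|D-\E[D\mid b]\|\le Cnd^{1/4}$ whp. Moreover,
\[
\E[D\mid b]=\frac{\mathbf db^T+b\mathbf d^T+bb^T-\diag(b)}{nd-1}.
\]
The first two terms do not affect $M_k$, and the other two have norm $O(n)$. Hence whp
$|M_k(A)-M_k(A')|\le Cnd^{1/4}$, and $A$ is typical.

For fixed $d$, the $d$-regular configuration multigraph is simple with probability
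bounded away from zero, and it is then uniform \cite{W}. So the conclusion also holds
for random regular graphs.
\end{proof}

For preferential attachment we use the following description, which is the
representation by random pairings on $[0,1]$ from \cite{BR}. Let
$0=Y_0<Y_1<Y_2<\cdots$ be the arrival times of a unit-rate Poisson process. Given these
times, independently join each $t\le hn$ to one $t'\le t$, chosen with probability
$(\sqrt{Y_{t'}}-\sqrt{Y_{t'-1}})/\sqrt{Y_t}$. Merging consecutive groups of $h$ points
into single vertices yields $G_n^h$.

\begin{proof}[Proof of Theorem~\ref{thm:limit} for \textup{(PA)}]
Let $\mu_u=(\sqrt u-\sqrt{u-1})/\sqrt n$. Then $w=n\mu$ is a weight sequence for
$g(x)=1/(2\sqrt x)$.

\emph{The driving processes.} Take independent unit-rate Poisson processes
$\cN_1,\cN_2,\dots$, and let $\cF$ be the $\sigma$-algebra they generate. Build $(Y_t)$
by concatenating the first $h$ interarrival times of each process. Let $X_v$ be the
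$h$th arrival time of $\cN_v$, and put
\[
P_v=\cN_v(h),\qquad a_v=X_v-h,\qquad\epsilon_v=X_v+P_v-2h .
\]
Both $\E|a_v|$ and $\E|P_v-h|$ are at most $\sqrt h$. The variable $\epsilon_v$ is the
difference between the values of the martingale $\cN_v(t)-t$ at times $h$ and $X_v$.
By optional stopping, $\E\epsilon_v^2=\E|X_v-h|$, and so $\E|\epsilon_v|\le h^{1/4}$.

Given $\cF$, let $\pi_t$ be the distribution of the target vertex of the $t$th edge,
which leaves $v=\lceil t/h\rceil$. Define $\pi_v^0(u)=\mu_u\sqrt{n/v}$ for $u\le v$,
which is also a probability distribution. For $u<v$,
\[
\pi_t(u)=\frac{X_u}{\bigl(\sqrt{Y_{uh}}+\sqrt{Y_{(u-1)h}}\bigr)\sqrt{Y_t}} .
\]
Since $Y_t/t\to1$ almost surely, the ratio of $\pi_t(u)$ to $\pi_v^0(u)X_u/h$ tends to
$1$ as $u\to\infty$, uniformly in $v>u$. For $u=v$, and for each fixed $u$, both
quantities tend to zero as $v\to\infty$. Therefore, almost surely,
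\begin{equation}\label{eq:pi}
\sum_{u\le v}\bigl|\pi_t(u)-\pi_v^0(u)X_u/h\bigr|\to0\qquad\text{as $t\to\infty$.}
\end{equation}

\emph{The comparison graph.} Let $A'$ be the multigraph in which each $v$ sends out
$P_v$ edges, with independent targets of distribution $\pi_v^0$. Unconditionally, its
multiplicities are independent Poisson variables with means $h\pi_v^0(u)$. The ratio
$2n\mu_u\mu_v/\pi_v^0(u)$ depends only on $v$ and tends to $1$, so
\begin{equation}\label{eq:pi0}
\sum_{u\le v\le n}\bigl|\pi_v^0(u)-2n\mu_u\mu_v\bigr|=o(n).
\end{equation}
The expected number of loops is $o(n)$. Thus $A'$ can be coupled to differ in $o_p(n)$
edges from the Poisson model with $d=2h$, and it is typical.

Given $\cF$, couple the $i$th edges leaving $v$ in $A$ and $A'$ so that they agree with
the largest possible probability, independently for all $v$ and
$i\le\min\{h,P_v\}$. Generate the remaining edges independently. By \eqref{eq:pi}, the
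conditional expectation of the number of unpaired edges and disagreeing pairs is at most
\[
\sum_v|P_v-h|+\sum_v\sum_{u\le v}\pi_v^0(u)|a_u|+o_p(n).
\]
This is at most $3n\sqrt h$ whp, by the law of large numbers and
$\max_u\pi_v^0(u)\to0$. Lemma~\ref{lem:cut} now shows that $D=A-A'$ satisfies
\[
\|D-\E[D\mid\cF]\|\le Cnh^{1/4}\quad\text{whp}.
\]

\emph{The mean of the difference.} Up to errors whose absolute values sum to $o_p(n)$,
the diagonal of $\E[D\mid\cF]$ vanishes and, by \eqref{eq:pi}, its entry at $u<v$ is
\[
\pi_v^0(u)(X_u-P_v)=\pi_v^0(u)(a_u+a_v-\epsilon_v).
\]
Set $b_u=2n\mu_ua_u$. Using \eqref{eq:pi0} and $\|\mu\|_2\to0$, we obtain
\[
\bigl|\E[D\mid\cF]-\mu b^T-b\mu^T\bigr|_1\le2\sum_v|\epsilon_v|+o_p(n)\le3nh^{1/4}
\quad\text{whp}.
\]
By Lemma~\ref{lem:M}, whp $|M_k(A)-M_k(A')|\le Cnh^{1/4}$, which gives
\eqref{eq:typ2}. Also, $\|b\|_1\le3n\sqrt h$ whp. Hence
$\|D\one\|_1\le\|D\|\le Cn\sqrt h$, which gives \eqref{eq:typ1}.
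\end{proof}

\section{Explicit bounds and power-law graphs}\label{sec:bounds}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function,
and let $I(t)=\varphi(\Phi^{-1}(t))$. The largest integral of a standard Gaussian over
an event of probability $t$ is $I(t)$. We will use the numerical values of two
one-variable maxima:
\begin{equation}\label{eq:num}
\max_{0<t<1}\frac{I(t)^2}t=0.404\ldots,\qquad
\max_{0<t<1}\sqrt{\frac{1-t}t}\,I(t)=0.560\ldots .
\end{equation}
They are attained near $t=0.27$ and $t=0.19$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
For the lower bound, take the weights to be normalized i.i.d.\ samples of $g$, and
condition on them. Successively let $\xi_v$ be the sign of $\sum_{u<v}Z_{uv}\xi_u$,
breaking ties at random. These signs are independent and uniform, so
$\bar\xi=\sum_v\mu_v\xi_v\to0$ in $L^2$. The corresponding bipartition has value
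$\frac12(\xi-\bar\xi\one)^TZ(\xi-\bar\xi\one)$. Since $\E\|Z\one\|_1^2\le2n^2$, its
expectation is
\[
\tfrac12\E[\xi^TZ\xi]+o(n)=\sqrt{2/\pi}\sum_v\sqrt{w_v\,\mu([v-1])}+o(n)
=\frac23\sqrt{\frac2\pi}\;n\int\sqrt g+o(n).
\]
The constant exceeds $0.53$.

For the upper bound, fix $k$. By \eqref{eq:grid} in Appendix~\ref{app:limit}, it is
enough to bound the expected maximum of $H(\sigma)$ over labelings with a given
$\pp(\sigma)=\pp$. Let $Q=\diag(\pp)-\pp\pp^T$, let $y_1,\dots,y_n$ be independent
$N(0,Q)$ vectors, and define
\[
L(\sigma)=2\sum_i\sqrt{w_i}\sum_ay_{ia}x_a(i).
\]
Then $\E[L(\sigma)L(\sigma')]=4n\langle Q,O(\sigma,\sigma')\rangle$. By \eqref{eq:cov},
\[
\E(L(\sigma)-L(\sigma'))^2-\E(H(\sigma)-H(\sigma'))^2=4n\|Q-O(\sigma,\sigma')\|_F^2\ge0.
\]
The Sudakov--Fernique inequality therefore gives
\begin{equation}\label{eq:linear}
\E\max_\sigma H(\sigma)\le\E\max_\sigma L(\sigma)
=2\,\E\max_\sigma\sum_i\sqrt{w_i}\,y_{i,\sigma(i)}.
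\end{equation}
Let $t_a$ be the probability that the maximum of the coordinates of $y_1$ is attained
at $a$, with ties broken by a fixed rule. By Cauchy--Schwarz and \eqref{eq:num},
\[
\E\max_ay_{1a}\le\sum_a\sqrt{p_a}\,I(t_a)\le\Bigl(\sum_aI(t_a)^2\Bigr)^{1/2}\le0.64.
\]
Hence $\gamma_k(g)\le1.28\int\sqrt g$ for every $k$.

When $w\equiv1$, exactly $p_an$ vertices receive label $a$. The sum of the $p_an$
largest values of $y_{ia}$ has expectation at most $n\sqrt{p_a(1-p_a)}\,I(p_a)$, which
is at most $0.561\,p_an$ by \eqref{eq:num}. So \eqref{eq:linear} is at most $1.13\,n$.
\end{proof}

For preferential attachment, $\int\sqrt g=2\sqrt2/3$ and $g\in L^{3/2}$. Thus
Corollary~\ref{cor:main} follows from Theorems~\ref{thm:limit}, \ref{thm:finite},
and~\ref{thm:bounds}.

As a further example, take the power-law profile $g(x)=(1-\alpha)(1-x)^{-\alpha}$ with
$0<\alpha<1$, which is studied in \cite{BCCG}. It satisfies the hypothesis of
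Theorem~\ref{thm:finite} for every $\alpha$, including the range in which the degrees
have infinite variance. Since $\int\sqrt g=\sqrt{1-\alpha}/(1-\alpha/2)$, the constant
$\gamma(g)$ has order $\sqrt{1-\alpha}$. At a given large average degree, sufficiently
heavy tails therefore reduce the modularity that arises from noise.

\appendix

\section{Concentration bounds}\label{app:conc}

Our first lemma is the cut norm bound of \cite[Lemma~B.3]{BCCG}, stated for general
independent summands so that it applies to differences of coupled graphs.

\begin{lem}\label{lem:cut}
Let $D=\sum_tD_t$ be a finite sum of independent random $n\times n$ matrices with
$\|D_t\|\le4$, and let $V=\sum_t\E\|D_t\|^2$. With probability at least $1-e^{-n}$,
\[
\|D-\E D\|\le C(\sqrt{nV}+n).
\]
\end{lem}

\begin{proof}
Fix $x,y\in\{\pm1\}^n$. The variables $x^T(D_t-\E D_t)y$ are bounded by $8$, and their
variances sum to at most $V$. By Bernstein's inequality, their sum exceeds
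$C(\sqrt{nV}+n)$ with probability at most $e^{-3n}$. There are $4^n$ pairs $(x,y)$, and
the norm is attained at one of them.
\end{proof}

\begin{lem}\label{lem:matching}
Consider two assignments of a set of half-edges to $[n]$ that differ on $\ell$
half-edges. Let $D$ be the difference of the two adjacency matrices generated by one
uniformly random perfect matching. With probability at least $1-e^{-n}$,
$\|D-\E D\|\le C\sqrt{n\ell}$.
\end{lem}

\begin{proof}
Fix $x,y\in\{\pm1\}^n$. Each matched pair contributes at most $4$ in absolute value to
$x^TDy$, and it contributes zero unless it contains one of the $\ell$ half-edges. Reveal
the partners of these half-edges one at a time. The completions of two possible outcomes
of a step are in bijection via a switching that changes two pairs, as in \cite{W}. So the
Doob martingale of $x^TDy$ has at most $\ell$ steps, each of size at most $16$. Apply
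Azuma's inequality and take a union bound over $(x,y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
(i) Given $t,s\in(0,1]$, let $\cT$ be the set of vectors $Sx$ such that $x\in[-1,1]^n$
is supported on a set $R$ with $\mu(R)\le t$ and $s(R)\le s$. These vectors have length
at most $\sqrt{nt}$. If $z$ is a standard Gaussian vector and $\lambda\ge0$, then
\[
\E\sup_{u\in\cT}z^Tu\le\lambda ns+\sum_v\sqrt{w_v}\,\E(|z_v|-\lambda)_+
\le n\bigl(\lambda s+e^{-\lambda^2/2}\bigr).
\]
Taking $\lambda=\sqrt2\Lambda(s)$ bounds this Gaussian width by $2ns\Lambda(s)$. Applying
$\Pi$ increases neither the radius nor the width.

Chevet's inequality \cite[Section~8.7]{V} states that, for a matrix $J_0$ of independent
standard Gaussians, the expected supremum of $u^TJ_0u'$ over $u,u'$ in a set is at most
$C$ times the product of its radius and its Gaussian width. Writing
$J=(J_0+J_0^T)/\sqrt2$, we obtain
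\[
\E\sup_{u,u'\in\cT}n^{-1/2}u^T\Pi J\Pi u'\le Cn\sqrt t\,s\Lambda(s).
\]
The variables in this supremum have variance at most $2n$. Hence whp the supremum exceeds
its mean by at most $n^{3/4}$ for all $t,s\in n^{-1}\Z$ simultaneously. Rounding $\mu(R)$
and $s(R)$ up to this grid costs $o(n)$, by uniform continuity.

(ii) With $z=Z\one$, we have $B-Z=-\mu z^T-z\mu^T+(\one^Tz)\mu\mu^T$. The Euclidean
lengths of the rows of $B-Z$ therefore sum to at most
\[
\|z\|_2+\|\mu\|_2\bigl(\|z\|_1+|\one^Tz|\bigr)=o_p(n),
\]
because $\E z_v^2\le2w_v$ and $\|\mu\|_2\to0$. It thus suffices to prove (ii) for $Z$.
The claim about the diagonal follows from $\E\sum_v|Z_{vv}|\le\sqrt{2n}$.

Let $Y_{uv}=\min\{1,|J_{uv}|\}$, whose mean exceeds $1/2$. By Cauchy--Schwarz,
\[
\sum_{u\in X}\Bigl(\sum_{v\in L}Z_{uv}^2\Bigr)^{1/2}
\ge\frac n{\sqrt{\mu(L)}}\sum_{u\in X,\,v\in L}\frac{\sqrt{w_u}}n\,\mu_vY_{uv}.
\]
For disjoint $X$ and $L$, the last sum has independent terms and mean at least
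$s(X)\mu(L)/2$. The squares of its coefficients add up to at most $\|\mu\|_2^2/n$. By
Hoeffding's inequality, it falls more than $2\|\mu\|_2$ below its mean with probability
at most $e^{-8n}$. A union bound over the $3^n$ pairs $(X,L)$ completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:gauss}}\label{app:limit}

Fix a finite $k$. For $w\in[0,\infty)^n$ with $\sum_iw_i=n$, let
$\Gamma(w)=\E M_k(Z)/n$. Define $\Gamma(w,\pp)$ in the same way, with the maximum
restricted to labelings with $\pp(\sigma)=\pp$. By \eqref{eq:cov},
$0\le\Gamma(w)\le2\sqrt{\log k}$.

\emph{Continuity in the weights.} We claim that if $\|w-w'\|_1=\delta n$, then
\begin{equation}\label{eq:cont}
|\Gamma(w)-\Gamma(w')|\le C\sqrt{\delta\log k}.
\end{equation}
Fix $\sigma$. Let $U$ be the $n\times k$ matrix with columns $Sx_a$, and let $U'$ be its
analogue for $w'$. Then $H(\sigma)=n^{-1/2}\langle J,UU^T\rangle$, and both $U$ and $U'$
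have Frobenius norm at most $\sqrt n$. Since
$\sum_i(\sqrt{w_i}-\sqrt{w_i'})^2\le\delta n$ and $\|\pp-\pp'\|_2\le\delta\le2$, we have
$\|U-U'\|_F\le C\sqrt{\delta n}$. Using the same $J$ for both weight vectors, we see that
the two values of $H(\sigma)$ differ by a Gaussian of variance at most $C\delta n$. Taking
the maximum over $k^n$ labelings proves \eqref{eq:cont}.

\emph{Fixing the volumes.} Every $w$ can be rounded to a vector with entries in
$n^{-1}\Z$ and the same sum, changing each entry by at most $1/n$. By \eqref{eq:cont},
this changes $\Gamma$ by $o(1)$. For a rounded vector, $\pp(\sigma)$ takes at most
$(n^2+1)^k$ values. Gaussian concentration then gives
\begin{equation}\label{eq:grid}
\Gamma(w)\le\max_\pp\Gamma(w,\pp)+C\sqrt{k\log n/n}.
\end{equation}

\emph{Superadditivity.} Let $w$ be a rounded vector of length $m$, and let $w^\ell$ consist
of $\ell$ copies of $w$. Consider labelings $\sigma=(\sigma^1,\dots,\sigma^\ell)$ in which
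every copy has volume vector $\pp$. For two such labelings, $O(\sigma,\sigma')$ is the
average of the matrices $O(\sigma^t,\sigma'^t)$. By convexity,
\[
2\ell m\|O(\sigma,\sigma')\|_F^2\le\sum_{t\le\ell}2m\|O(\sigma^t,\sigma'^t)\|_F^2,
\]
with equality when $\sigma=\sigma'$. The right side is the covariance of a sum of $\ell$
independent copies of the model with weights $w$. The Sudakov--Fernique inequality yields
$\Gamma(w^\ell)\ge\Gamma(w,\pp)$.

\emph{Conclusion.} Let $(v^{(n)})$ be any weight sequence for $g$, and let
$\ell=\lfloor n/m\rfloor$. Pad $w^\ell$ with zeros to length $n$, and rescale it to have
sum $n$. This multiplies $\Gamma$ by $\sqrt{\ell m/n}$, which tends to $1$. Sort the
resulting vector and $v^{(n)}$. Their $\ell_1$ distance, divided by $n$, tends to the
$W_1$ distance $\delta(w)$ between the empirical distribution of $w$ and the distribution
of $g$. Hence
\[
\liminf_{n\to\infty}\Gamma(v^{(n)})\ge
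\Gamma(w)-C\sqrt{k\log m/m}-C\sqrt{\delta(w)\log k}.
\]
Now let $w$ run through the rounded terms of any weight sequence for $g$. We find that the
limit inferior of $\Gamma$ along one weight sequence is at least its limit superior along
any other. So there is a common limit $\gamma_k(g)$.

By Lemma~\ref{lem:M}(iii), $\E M_\infty(Z)/n$ converges to $\gamma=\sup_k\gamma_k$, and
$(1-1/k)\gamma\le\gamma_k$. In particular, $\gamma\le2\gamma_2\le4$. Finally, Gaussian
concentration gives $\operatorname{Var}M_k(Z)\le Cn$ for all $k\le\infty$, so the
convergence holds in $L^2$. \qed

\begin{thebibliography}{99}

\bibitem{AKS} V.~Agdur, N.~Kam\v{c}ev, and F.~Skerman,
\emph{Universal lower bound for community structure of sparse graphs}, preprint, 2023.

\bibitem{BR} B.~Bollob\'as and O.~Riordan,
\emph{The diameter of a scale-free random graph}, Combinatorica \textbf{24} (2004), 5--34.

\bibitem{BCCG} C.~Borgs, J.~T.~Chayes, H.~Cohn, and S.~Ganguly,
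\emph{Consistent nonparametric estimation for heavy-tailed sparse graphs},
arXiv preprint, August 2015.

\bibitem{BCCZ} C.~Borgs, J.~T.~Chayes, H.~Cohn, and Y.~Zhao,
\emph{An $L^p$ theory of sparse graph convergence I}, Trans. Amer. Math. Soc.
\textbf{372} (2019), 3019--3062.

\bibitem{Cha} S.~Chatterjee, \emph{A generalization of the Lindeberg principle},
Ann. Probab. \textbf{34} (2006), 2061--2076.

\bibitem{CL} F.~Chung and L.~Lu,
\emph{The average distances in random graphs with given expected degrees},
Proc. Natl. Acad. Sci. USA \textbf{99} (2002), 15879--15882.

\bibitem{DMS} A.~Dembo, A.~Montanari, and S.~Sen,
\emph{Extremal cuts of sparse random graphs}, Ann. Probab. \textbf{45} (2017), 1190--1217.

\bibitem{DT} T.~N.~Dinh and M.~T.~Thai,
\emph{Finding community structure with performance guarantees in scale-free networks},
Proc. IEEE SocialCom/PASSAT, 2011.

\bibitem{GT} F.~Guerra and F.~L.~Toninelli,
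\emph{The thermodynamic limit in mean field spin glass models},
Comm. Math. Phys. \textbf{230} (2002), 71--79.

\bibitem{GSA} R.~Guimer\`a, M.~Sales-Pardo, and L.~A.~N.~Amaral,
\emph{Modularity from fluctuations in random graphs and complex networks},
Phys. Rev. E \textbf{70} (2004), 025101.

\bibitem{JKS} A.~Jagannath, J.~Ko, and S.~Sen,
\emph{Max $\kappa$-cut and the inhomogeneous Potts spin glass},
Ann. Appl. Probab. \textbf{28} (2018), 1536--1572.

\bibitem{MS18} C.~McDiarmid and F.~Skerman,
\emph{Modularity of regular and treelike graphs}, J. Complex Netw. \textbf{6} (2018), 596--619.

\bibitem{MS20} C.~McDiarmid and F.~Skerman,
\emph{Modularity of Erd\H{o}s--R\'enyi random graphs},
Random Structures Algorithms \textbf{57} (2020), 211--243.

\bibitem{NG} M.~E.~J.~Newman and M.~Girvan,
\emph{Finding and evaluating community structure in networks},
Phys. Rev. E \textbf{69} (2004), 026113.

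\bibitem{PP} R.~G.~Palmer and C.~M.~Pond,
\emph{Internal field distributions in model spin glasses}, J. Phys. F \textbf{9} (1979), 1451--1459.

\bibitem{PPR} L.~Ostroumova Prokhorenkova, P.~Pra{\l}at, and A.~Raigorodskii,
\emph{Modularity of complex networks models}, Internet Math. (2017).

\bibitem{RB} J.~Reichardt and S.~Bornholdt,
\emph{When are networks truly modular?}, Physica D \textbf{224} (2006), 20--26.

\bibitem{RS1} K.~Rybarczyk and M.~Sulkowska,
\emph{Modularity of preferential attachment graphs}, preprint, 2025.

\bibitem{RS2} K.~Rybarczyk and M.~Sulkowska,
\emph{New bounds on the modularity of $G(n,p)$}, preprint, 2025.

\bibitem{Sen} S.~Sen, \emph{Optimization on sparse random hypergraphs and spin glasses},
Random Structures Algorithms \textbf{53} (2018), 504--536.

\bibitem{V} R.~Vershynin, \emph{High-Dimensional Probability},
Cambridge University Press, 2018.

\bibitem{W} N.~C.~Wormald, \emph{Models of random regular graphs},
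Surveys in Combinatorics, 1999, Cambridge University Press, pp.~239--298.

\end{thebibliography}

\end{document}
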